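\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\G}{\mathbb G}
\newcommand{\pp}{\mathbf p}
\newcommand{\cc}{\mathbf c}
\newcommand{\emphd}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Finitely forcible lexicographic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
We answer a question of Lov\'asz and Szegedy by determining all finite graphs $F$ whose infinite lexicographic power is finitely forcible. This happens exactly when $F$ is complete, is edgeless, or has neither an isolated nor a dominating vertex. More generally, we characterize the finitely forcible graphons among those generated by a finite system of weighted substitutions. The characterization is the same for forcing among graphons and among all bounded symmetric kernels.
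\end{abstract}

\section{Introduction}

Many constructions in extremal graph theory are recursive. One starts with a graph $F$, replaces each vertex by a copy of $F$, joins the copies that come from adjacent vertices, and repeats. The resulting graphs are the lexicographic powers, or iterated blow-ups, of $F$. They give the standard lower bound in the inducibility problem \cite{PG}, and for the $5$-cycle this bound is sharp \cite{BHLP}. The theory of graph limits \cite{LS06,Lovasz} lets us ask whether finitely many subgraph densities can enforce such a recursion at every depth.

A \emphd{kernel} is a bounded symmetric measurable function $U\colon\Omega^2\to\mathbb R$, where $\Omega$ is a standard probability space. It is a \emphd{graphon} if $0\le U\le1$. We write $\W$ for the class of kernels and $\W_0$ for the class of graphons. The density of a finite simple graph $H$ in $U$ is
\[
 t(H,U)=\int_{\Omega^{V(H)}}\prod_{uv\in E(H)}U(x_u,x_v)\,dx .
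\]
We write $U\cong U'$, and call the two kernels \emphd{weakly isomorphic}, if all these densities coincide. A graphon $W$ is \emphd{finitely forcible} in $\W$ (or in $\W_0$) if there is a finite list of simple graphs such that every kernel (or graphon) with the same densities as $W$ on this list is weakly isomorphic to $W$.

Let $F$ have at least two vertices. Its lexicographic powers converge to a graphon $F^\infty$ on $V(F)^{\mathbb N}$, with the uniform product measure. Here $F^\infty(x,y)=1$ if the first entries in which $x$ and $y$ differ are adjacent in $F$, and $F^\infty(x,y)=0$ otherwise. This graphon is the \emphd{infinite lexicographic power} of $F$.

Constant graphons are finitely forcible by the theorem of Chung, Graham and Wilson \cite{CGW}, and step graphons by that of Lov\'asz and S\'os \cite{LSos}. Lov\'asz and Szegedy \cite{LS11} found examples with a recursive structure. These are certain regular limits of graphs with no induced four-vertex path, among them $C_4^\infty$. On the other hand, Glebov, Grzesik, Klimo\v{s}ov\'a and Kr\'al' \cite{GGKK} showed that a union of cliques with geometrically decreasing sizes is not finitely forcible. Every graphon is a part of some finitely forcible graphon \cite{CKM}, but this does not decide whether a given graphon is itself finitely forcible.

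Lov\'asz and Szegedy \cite{LS11} asked for which graphs $F$ the graphon $F^\infty$ is finitely forcible. Hatami and Norin \cite[Section~2.5 and Lemma~3.5]{HN} gave a partial answer. It concerns stringent graphs, which have no nontrivial module and no nontrivial automorphism. We give the complete answer. A vertex is \emphd{dominating} if it is adjacent to all other vertices.

\begin{thm}\label{thm:power}
Let $F$ be a graph with at least two vertices. Then $F^\infty$ is finitely forcible if and only if $F$ is complete, $F$ is edgeless, or $F$ has neither an isolated nor a dominating vertex. This holds both in $\W$ and in $\W_0$.
\end{thm}

For example, the power of every regular graph is finitely forcible, and so is the power of the four-vertex path. The power of the three-vertex path is not.

We prove a more general statement, which allows unequal parts and several graphs. A \emphd{substitution system} consists of a finite set of \emphd{types} and, for each type $b$, a finite graph $F_b$ with at least two vertices. The graphs $F_b$ are disjoint. Each vertex $v$ has a type $\tau(v)$ and a weight $w(v)>0$, and the weights in each $F_b$ sum to $1$. Let $\Omega_b$ be the space of sequences $(v_1,v_2,\dots)$ with $v_1\in V(F_b)$ and $v_{i+1}\in V(F_{\tau(v_i)})$, the entries being chosen successively according to their weights. Two distinct sequences are adjacent if their first differing entries are adjacent. The indicator of this relation is a graphon $W_b$, which we call \emphd{self-similar}.

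Define two digraphs on the set of types, with loops allowed. The digraph $\Gamma_0$ has an arc $b\to\tau(v)$ for each isolated vertex $v$ of $F_b$. The digraph $\Gamma_1$ has such an arc for each dominating vertex $v$ of $F_b$. The system is \emphd{tame} if, for $i=0,1$, every type $b$ on a directed cycle of $\Gamma_i$ satisfies $W_b=i$ almost everywhere. This condition is easy to check. Indeed, $W_b=0$ (or $1$) exactly when $F_c$ is edgeless (or complete) for every type $c$ that can be reached from $b$ by following $\tau$, including $b$ itself. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Consider a substitution system in which every type can be reached from the type $a$. The following are equivalent:
\begin{enumerate}
\item[(i)] $W_a$ is finitely forcible in $\W$;
\item[(ii)] $W_a$ is finitely forcible in $\W_0$;
\item[(iii)] the system is tame.
\end{enumerate}
\end{thm}

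Theorem~\ref{thm:power} is the case of one type and equal weights. In general, the answer does not depend on the weights. Finite forcibility in $\W$ is preserved by the maps $U\mapsto\alpha+\beta U$ with $\beta\ne0$. Hence, for a tame system, the values $0$ and $1$ may be replaced by any two distinct edge probabilities.

The main difficulty is that the parts of the recursion need not be identifiable from their adjacencies to a bounded number of vertices. We therefore force only \emph{linear} relations between densities of connected graphs. These relations are unaffected by rescaling and by disjoint unions, and they pass to every node of the modular decomposition of a competing graph. Their solution space has bounded dimension, however large the graphs involved, and this leaves only finitely many possibilities for the small subgraph densities of a node. A contraction argument then determines all densities. The proof does not give an explicit bound on the order of the forcing graphs.

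\paragraph{Organization.}
Section~2 collects facts on sampling, substitution and modules. Section~3 establishes the linear relations and two rigidity properties of self-similar graphons. Section~4 proves Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Sampling and substitution}

For a graphon $U$, let $\G(k,U)$ be the random graph on $[k]=\{1,\dots,k\}$ obtained by choosing independent points $x_1,\dots,x_k$ and then joining each pair $i,j$ independently with probability $U(x_i,x_j)$. Its law is denoted by $\pp_k(U)$ and is regarded as a vector indexed by the graphs on $[k]$. All norms and distances between such vectors are taken in $\ell^1$.

Write $U\equiv_kU'$ if $\pp_k(U)=\pp_k(U')$. By inclusion--exclusion, this means that $t(H,U)=t(H,U')$ for all $H$ with at most $k$ vertices. Thus $W$ is finitely forcible in $\W_0$ if and only if, for some $k$, every graphon $U\equiv_kW$ satisfies $U\cong W$.

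For $k\ge2$, let $\cc_k(U)$ be the restriction of $\pp_k(U)$ to the coordinates indexed by connected graphs. The vectors $\cc_2(U),\dots,\cc_k(U)$ determine $\pp_k(U)$. Indeed, they determine $t(H,U)$ for connected $H$ with at most $k$ vertices, and $t(\cdot,U)$ is multiplicative over components. For a measurable set $A$, let $\cc_k(U;A)$ be the vector whose entry at a connected graph $H$ is the probability that $\G(k,U)=H$ and $x_1,\dots,x_k\in A$.

We use similar notation for a graph $G$ with $N\ge k$ vertices. The vector $\pp_k(G)$ is the law of the graph induced by a uniformly random injection $[k]\to V(G)$. The entry of $\cc_k(G;A)$ at a connected graph $H$ is $N^{-k}$ times the number of injections $[k]\to A$ that induce $H$. In both settings, if $A$ is a countable disjoint union of sets $A_i$ with no edges between them, then
\begin{equation}\label{eq:additive}
 \cc_k(\,\cdot\,;A)=\sum_i\cc_k(\,\cdot\,;A_i).
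\end{equation}

A sequence of graphs $G_N$ whose orders tend to infinity \emphd{converges} to $U$ if $\pp_k(G_N)\to\pp_k(U)$ for every $k$. Every sequence of graphs with orders tending to infinity has a subsequence converging to a graphon, and $\G(N,U)$ converges to $U$ almost surely \cite{LS06}. Disjoint sets of vertices of $\G(k,U)$ induce independent graphs, so each entry of $\pp_j(\G(k,U))$ has variance at most $j^2/k$. Hence, for fixed $j$ and $\delta>0$,
\begin{equation}\label{eq:concentration}
 \sup_{U\in\W_0}\mathbb P\bigl(\|\pp_j(\G(k,U))-\pp_j(U)\|\ge\delta\bigr)\longrightarrow0
 \qquad(k\to\infty).
\end{equation}

Let $Q$ be a graph on a finite or countable set $I$, let $s=(s_i)_{i\in I}$ be a probability vector, and let $U_i$ be graphons. The \emphd{substitution} $Q(s;(U_i))$ is the graphon with parts of measures $s_i$ that is a rescaled copy of $U_i$ on the $i$th part. Between two parts it equals $1$ or $0$, according to adjacency in $Q$.

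For edgeless $Q$ we obtain the \emphd{direct sum} $\bigoplus_is_iU_i$. Here we also allow $\sum_is_i<1$, and even an empty sum; the remaining mass forms one more part carrying the zero graphon. A \emphd{join} is a graphon of the form $1-\bigoplus_is_i(1-U_i)$. By \eqref{eq:additive},
\begin{equation}\label{eq:sum}
 \cc_k\Bigl(\bigoplus_is_iU_i\Bigr)=\sum_is_i^k\,\cc_k(U_i),\qquad k\ge2.
\end{equation}

\begin{lem}\label{lem:substitution}
Let $k\ge2$, and suppose that $U_i\equiv_{k-1}U_i'$ for every $i$. Then
\[
 \pp_k\bigl(Q(s;(U_i))\bigr)-\pp_k\bigl(Q(s;(U_i'))\bigr)
 =\sum_is_i^k\bigl(\pp_k(U_i)-\pp_k(U_i')\bigr).
\]
\end{lem}

\begin{proof}
Condition on the parts that contain the $k$ sampled points. The edges between parts are then fixed, and the graphs inside the parts are independent samples. If no part contains all $k$ points, the two conditional laws agree. All $k$ points lie in the $i$th part with probability $s_i^k$.
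\end{proof}

\subsection{Modules and prime graphs}

A set $M$ of vertices of a graph is a \emphd{module} if every vertex outside $M$ is adjacent to all of $M$ or to none of it. A finite graph is \emphd{prime} if it has at least four vertices and every proper module has at most one vertex. In a prime graph every vertex has both a neighbour and a non-neighbour. Moreover, for any two vertices there is a third that is adjacent to exactly one of them. We use two classical results.

\begin{thm}[Gallai \cite{Gallai}]\label{thm:gallai}
A finite graph with at least two vertices satisfies exactly one of the following: it is disconnected; its complement is disconnected; or its maximal proper modules partition its vertex set, and choosing one vertex from each of them induces a prime graph.
\end{thm}

\begin{thm}[Schmerl and Trotter \cite{ST}]\label{thm:ST}
A prime graph with $r\ge5$ vertices has a prime induced subgraph with $r-1$ or $r-2$ vertices.
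\end{thm}

Applying Theorem~\ref{thm:gallai} recursively gives the \emphd{modular decomposition} of a finite graph $G$. This is a tree of modules of $G$, called \emphd{nodes}, whose root is $V(G)$ and whose leaves are the singletons. A node $M$ with $|M|\ge2$ is \emphd{parallel}, \emphd{series} or \emphd{prime}, according to which of the three cases holds for $G[M]$. Its children are, respectively, the components of $G[M]$, the components of its complement, or its maximal proper modules. A graph and its complement have the same nodes.

Let $z=(z_1,\dots,z_r)$ be a tuple of distinct vertices of a possibly infinite graph. Let $A_0(z)$ be the set of vertices outside $z$ with no neighbour in $z$. If $z$ induces a prime graph, put
\[
 A_i(z)=\{u\notin z:\ u\sim z_h\iff z_i\sim z_h\ \text{ for all }h\ne i\}\quad(i\in[r]),
 \qquad A_*(z)=\bigcup_{i=1}^rA_i(z).
\]
The \emphd{test sets} of the graph are the sets $A_0(z)$ with $0\le r\le3$, together with the sets $A_1(z),\dots,A_r(z),A_*(z)$ for tuples $z$ that induce a prime graph. In particular, the whole vertex set is a test set. The idea of locating the parts of a blow-up from one copy of a prime graph is also used in \cite{HN}.

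\begin{lem}\label{lem:clones}
Suppose that $z$ induces a prime graph and lies in a module $M$. Let $M_1,\dots,M_r\subseteq M$ be disjoint modules with $z_i\in M_i$. Then, for $i\in[r]$,
\[
 M_i\setminus\{z_i\}\subseteq A_i(z)\subseteq M\setminus\bigcup_{h\ne i}M_h.
\]
\end{lem}

\begin{proof}
The first inclusion holds because $M_i$ is a module. A vertex outside $M$ is adjacent to all or none of $z$, whereas $z_i$ has a neighbour and a non-neighbour in $z$. Hence $A_i(z)\subseteq M$. For $h\ne i$, choose $g\notin\{i,h\}$ such that $z_g$ is adjacent to exactly one of $z_i,z_h$. Every vertex of $M_h$ has the same adjacency to $z_g$ as $z_h$ does, so it is not in $A_i(z)$.
\end{proof}

\section{Basic properties of self-similar graphons}

Fix a system as in Theorem~\ref{thm:main}, not necessarily tame. Put $W=W_a$ and $n=\max_b|V(F_b)|$. The space $\Omega_a$ has no atoms, and we also regard it as an infinite graph.

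A \emphd{cell} is the set of sequences with a given finite prefix. Its type is the type of the last entry of the prefix, or $a$ if the prefix is empty. Its children are the cells obtained by extending the prefix by one entry. Any two cells are nested or disjoint. Every cell is a module, and a cell of type $b$ carries a rescaled copy of $W_b$.

For a nonempty set $S\subseteq V(F_b)$, let $W_b[S]$ be the restriction of $W_b$ to the sequences with first entry in $S$, with the measure normalized. We call these graphons \emphd{shapes}. Let $\Y$ be the finite set of shapes, with weakly isomorphic shapes identified. Let $\D\subseteq\Y$ consist of the shapes $W_b[S]$ for which $F_b[S]$ is connected and $|S|\ge2$. A sample from such a shape is connected whenever every element of $S$ occurs as a first entry. Therefore
\begin{equation}\label{eq:connected}
 \mathbb P\bigl(\G(k,D)\text{ is connected}\bigr)\longrightarrow1\qquad(k\to\infty),\qquad D\in\D.
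\end{equation}
Define
\[
 L_k=\operatorname{span}\{\cc_k(D):D\in\D\},\qquad k\ge2.
\]

Replacing every $F_b$ by its complement gives the \emphd{complementary system}. Its shapes are the graphons $1-Y$ with $Y\in\Y$, and it is tame exactly when the original system is. We write $\overline\D$ and $\overline L_k$ for its versions of $\D$ and $L_k$. Every statement below applies to it as well.

\begin{lem}\label{lem:components}
Every shape is weakly isomorphic to a countable direct sum of members of $\D$. In particular, $\cc_k(Y)\in L_k$ for all $Y\in\Y$ and $k\ge2$. If the system is tame, the sums can be taken finite. If $b$ lies on a directed cycle of $\Gamma_0$ and $W_b\ne0$, then $W_b$ has such a decomposition in which some $D\in\D$ occurs with infinitely many distinct positive coefficients.
\end{lem}

\begin{proof}
Split $W_b[S]$ according to the components of $F_b[S]$. A component with at least two vertices gives a summand in $\D$. A component $\{v\}$ gives a copy of $W_{\tau(v)}$, which we split in the same way, and so on. A sequence that never enters a summand in $\D$ has no neighbours. This proves the first assertion, and the second follows from \eqref{eq:sum}.

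Each summand created after the first step comes from a walk $b_1\to\dots\to b_t$ in $\Gamma_0$ such that $F_{b_t}$ has an edge, and each walk accounts for finitely many summands. All the graphons $W_{b_i}$ are nonzero. If the system is tame, the walk therefore cannot repeat a type, and the sum is finite.

For the last assertion, follow the cycle once. This leads to a copy of $W_b$, of some measure $\theta\in(0,1)$, which is split again during the procedure. Since $W_b\ne0$, its decomposition has a summand $sD$ with $s>0$. It then has a summand $s\theta^tD$ for every $t\ge0$.
\end{proof}

The next lemma gives the relations that we will force.

\begin{lem}\label{lem:tests}
Every prime induced subgraph of $\Omega_a$ has at most $n$ vertices. Every test set $A$ of $\Omega_a$ satisfies $\cc_k(W;A)\in L_k$ for all $k\ge2$.
\end{lem}

\begin{proof}
Let $z=(z_1,\dots,z_r)$ induce a prime graph, and let $C$ be the smallest cell containing $z$. Each child of $C$ meets $z$ in a proper module of this graph, and hence in at most one point. Thus $r\le n$. Apply Lemma~\ref{lem:clones} to $C$ and the children that meet $z$. In each remaining child, all points have the same neighbours in $z$. It follows that each of $A_1(z),\dots,A_r(z),A_*(z)$ is, up to finitely many points, a nonempty union of children of $C$. Such a union carries a rescaled shape, so Lemma~\ref{lem:components} applies.

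It remains to consider $A_0(z)$. For the empty tuple this set is $\Omega_a$, and $W$ is a shape. Otherwise, call a cell free if it contains no point of $z$. Every point outside $z$ lies in a unique maximal free cell, and each free cell is contained in $A_0(z)$ or disjoint from it. Group the maximal free cells in $A_0(z)$ according to their parents. Each group carries a rescaled shape.

We claim that there are no edges between groups. Let $u,u'$ lie in groups with distinct parents $C,C'$. We may assume that $C\cap C'=\varnothing$ or $C\subsetneq C'$. The cell $C$ contains some $z_i$, while $u'$ lies in a free child of $C'$. In both cases, therefore, $u'\notin C$. Since $C$ is a module, $W(u',u)=W(u',z_i)=0$. The lemma now follows from \eqref{eq:additive} and Lemma~\ref{lem:components}, because $L_k$ is a closed subspace.
\end{proof}

Call a graphon $X$ \emphd{$k$-admissible} if $\cc_k(X)\in L_k$ and $\cc_k(1-X)\in\overline L_k$. By Lemma~\ref{lem:components}, every shape is $k$-admissible for all $k\ge2$. The following proposition gives a converse.

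\begin{prop}\label{prop:finite}
\begin{enumerate}
\item[(a)] There is $k_0\ge2$ such that, for every $k\ge k_0$, the vectors $\cc_k(D)$, $D\in\D$, are linearly independent.
\item[(b)] For every $j$ there is $K\ge j$ with the following property. If a graphon $X$ is $k$-admissible for all $2\le k\le K$, then $X\equiv_jY$ for some $Y\in\Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By increasing $j$, we may assume that $j\ge2$ and that $\pp_j$ is injective on $\Y$. Put $R=|\D|+|\overline\D|\ge1$ and
\[
 \Pi=\{\pp_j(X):X\text{ is $jR$-admissible}\}.
\]
We first show that $|\Pi|\le R$. Every graph is connected or has a connected complement. Hence the vectors $\pp_{jR}(X)$ of the $jR$-admissible graphons lie in a space of dimension at most $\dim L_{jR}+\dim\overline L_{jR}\le R$.

Suppose that $X_0,\dots,X_R$ are $jR$-admissible and that the vectors $\pp_j(X_i)$ are distinct. Taking products of affine functions, we find polynomials $f_0,\dots,f_R$ of degree at most $R$ such that $f_h(\pp_j(X_i))$ is $1$ for $h=i$ and $0$ otherwise. The graph $\G(jR,X)$ contains $R$ independent copies of $\G(j,X)$. Thus each $f_h(\pp_j(X))$ is a fixed linear function of $\pp_{jR}(X)$. The $R+1$ vectors $\pp_{jR}(X_i)$ are then linearly independent, a contradiction.

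Choose $\delta>0$ such that distinct points of $\Pi$ are more than $2\delta$ apart. For $\pi\in\Pi$ and $k\ge j$, let $\beta_\pi$ be the linear functional that adds the entries indexed by the connected graphs $H$ on $[k]$ with $\|\pp_j(H)-\pi\|<\delta$. By \eqref{eq:concentration}, as $k\to\infty$,
\begin{equation}\label{eq:beta}
 \beta_\pi(\cc_k(X))=
 \begin{cases}
  \mathbb P(\G(k,X)\text{ is connected})+o(1),&\pi=\pp_j(X),\\
  o(1),&\pi\ne\pp_j(X),
 \end{cases}
\end{equation}
uniformly over all $X$ with $\pp_j(X)\in\Pi$. Together with \eqref{eq:connected}, this shows that the matrix
\[
 B_k=\bigl(\beta_{\pp_j(D)}(\cc_k(D'))\bigr)_{D,D'\in\D}
\]
tends to the identity. Part (a) follows.

For (b), let $K\ge jR$ be large, and suppose that $X$ satisfies the hypothesis but not the conclusion. Then $\pi=\pp_j(X)$ lies in $\Pi$. Passing to $1-X$ and the complementary system if necessary, we may assume that $\G(K,X)$ is connected with probability at least $1/2$. Write
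\[
 \cc_K(X)=\sum_{D\in\D}\gamma_D\,\cc_K(D).
\]
The entries of $B_K\gamma$ are probabilities, so $|\gamma_D|\le2$ for all $D$ once $K$ is large. Now apply $\beta_\pi$. By \eqref{eq:beta}, the left side is at least $1/2-o(1)$ and the right side is $o(1)$. These estimates are uniform in $X$, so they are contradictory for a suitable $K$ independent of $X$.
\end{proof}

The last two lemmas of this section use tameness. Call a substitution \emphd{basic} if it is a direct sum, a join, or a substitution into a graph with at most $n$ vertices.

\begin{lem}\label{lem:one-step}
If the system is tame, then the following holds for all sufficiently large $j$. Whenever $Z$ is a basic substitution of shapes, $Y$ is a shape, and $Z\equiv_jY$, we have $Z\cong Y$.
\end{lem}

\begin{proof}
As $\Y$ is finite, we may fix $Y$. First fix a graph $Q$ with at most $n$ vertices and shapes $Y_i$, $i\in V(Q)$. There are finitely many such choices. The entries of
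\[
 \pp_k\bigl(Q(s;(Y_i))\bigr)-\pp_k(Y),\qquad k\ge2,
\]
are polynomials in $s$. By Hilbert's basis theorem, finitely many of them generate the same ideal as all of them. This settles substitutions into $Q$.

Now let $Z$ be a direct sum of shapes. By Lemma~\ref{lem:components}, we can write $Z$ and $Y$ as direct sums of members of $\D$, the sum for $Y$ being finite. For $D\in\D$, let $\sigma_D$ and $\rho_D$ be the multisets of positive coefficients of $D$ in $Z$ and in $Y$, respectively. Let $T$ be the finite set of numbers that occur in some $\rho_D$, and suppose that $j\ge k_0+2|T|$. Equation \eqref{eq:sum} and Proposition~\ref{prop:finite}(a) show that $\sigma_D$ and $\rho_D$ have the same $k$th power sums for $k_0\le k\le j$. Thus
\[
 \sum_{s\in\sigma_D}s^{k_0}f(s)=\sum_{s\in\rho_D}s^{k_0}f(s)
\]
for every polynomial $f$ of degree at most $2|T|$. For $f(s)=\prod_{t\in T}(s-t)^2$, the right side vanishes and every term on the left is nonnegative. Hence all elements of $\sigma_D$ lie in $T$. Taking $f(s)=\prod_{t\in T\setminus\{t_0\}}(s-t)$ then shows that each $t_0\in T$ has the same multiplicity in $\sigma_D$ and $\rho_D$. Therefore $Z\cong Y$.

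Joins are handled by the same argument in the complementary system.
\end{proof}

\begin{lem}\label{lem:gap}
If the system is tame, there are $j_0$ and $\eta_0\in(0,1/2)$ with the following property. Let $Y\ne0,1$ be a shape. Let $G_N$ converge to $X$, and let $M_N$ be modules of $G_N$ such that $G_N[M_N]$ converges to $X'$ and
\[
 |M_N|/|V(G_N)|\to1-\varepsilon,\qquad 0\le\varepsilon\le\eta_0.
\]
If $X\equiv_{j_0}Y$ and $X'\equiv_{j_0}Y$, then $\varepsilon=0$.
\end{lem}

\begin{proof}
Again we may fix $Y$. For a graphon $U$, let $d_U(x)=\int U(x,y)\,dy$ and $m_r(U)=\int d_U^{\,r}$. The latter is the density of a star with $r+1$ vertices. Write $m_r=m_r(Y)$, so that $m_0=1$ and $0<m_1<1$. For $r\ge1$ put
\[
 \Phi_r(\alpha)=\alpha(1+rm_{r-1})-(r+1)m_r.
\]

By Lemma~\ref{lem:components}, $1-Y$ is a finite direct sum of members of $\overline\D$. Each of these has degrees bounded away from zero. Hence there is $c\in(0,1)$ such that, almost everywhere, $d_Y=1$ or $d_Y\le1-c$. If $\kappa$ is the measure of $\{d_Y=1\}$, then $m_r=\kappa+O((1-c)^r)$, and so
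\[
 \Phi_r(m_1)=m_1-\kappa-r\kappa(1-m_1)+o(1)\qquad(r\to\infty).
\]
This tends to $m_1$ if $\kappa=0$ and to $-\infty$ otherwise. Fix $r_0\ge1$ with $\Phi_{r_0}(m_1)\ne0$, and let $j_0=r_0+1$.

Suppose that $\varepsilon>0$. After passing to a subsequence, the proportion of vertices outside $M_N$ that are adjacent to $M_N$ tends to some $\alpha\in[0,1]$. These vertices have normalized degree at least $1-\varepsilon-o(1)$. The other vertices outside $M_N$ have normalized degree at most $\varepsilon+o(1)$. Thus, for $r\ge1$,
\begin{align*}
 m_r(X)&=(1-\varepsilon)\int\bigl((1-\varepsilon)d_{X'}+\varepsilon\alpha\bigr)^r+\varepsilon\alpha+O_r(\varepsilon^2)\\
 &=m_r(X')+\varepsilon\Bigl(\alpha\bigl(1+rm_{r-1}(X')\bigr)-(r+1)m_r(X')\Bigr)+O_r(\varepsilon^2).
\end{align*}
For $r\le r_0$ we have $m_r(X)=m_r(X')=m_r$, and therefore $\Phi_r(\alpha)=O_r(\varepsilon)$. Since $\Phi_1(\alpha)=2(\alpha-m_1)$, we get $\alpha=m_1+O(\varepsilon)$ and then $\Phi_{r_0}(m_1)=O_{r_0}(\varepsilon)$. This is impossible if $\eta_0$ is small enough.
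\end{proof}

\section{Proof of the main theorem}

We first reduce forcing among kernels to forcing among graphons. Lov\'asz and Szegedy \cite{LS11} used a forbidden bipartite pattern for this purpose in the case of monotone $0$--$1$ kernels. The Cauchy--Schwarz argument below is the one used for weakly quasirandom hypergraphs in \cite{CHPS}.

\begin{lem}\label{lem:zero-one}
There is a finite list of simple graphs such that every kernel with the same densities as $W$ on this list is $\{0,1\}$-valued almost everywhere.
\end{lem}

\begin{proof}
Let $A\subseteq\Omega_a$ consist of $q\ge1$ points. We count the possible neighbourhoods in $A$ of a point $u\notin A$. Let $C$ be the smallest cell that contains $u$ and meets $A$, and put $A'=A\cap C$. Intersections of $A$ with cells are nested or disjoint, so there are fewer than $2q$ possibilities for $A'$.

On $A\setminus A'$, the point $u$ has the same neighbours as any point of $A'$. Also, $u$ lies in a child of $C$ that is disjoint from $A$. Thus, if $|A'|\ge2$, its neighbourhood in $A'$ is a union of some of the at most $n$ classes cut out by the children of the smallest cell containing $A'$. Each $A'$ therefore allows at most $2^n$ neighbourhoods, and the total is less than $2q\cdot2^n$.

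Fix $q$ with $2q\cdot2^n\le2^q$. For a kernel $U$, consider the function of $r=q+2^q$ variables
\[
 f_U\bigl((x_i)_{i\in[q]},(y_S)_{S\subseteq[q]}\bigr)
 =\prod_{S\subseteq[q]}\ \prod_{i\in S}U(x_i,y_S)\prod_{i\in[q]\setminus S}\bigl(1-U(x_i,y_S)\bigr).
\]
Our count shows that $f_W=0$ almost everywhere. Conversely, suppose that $U\notin\{0,1\}$ on a set of positive measure. By Jensen's inequality, $K_{q,2^q}$ has positive density in the indicator of that set. Hence $f_U\ne0$ on a set of positive measure.

It remains to force $f_U=0$ by simple graphs. For a $0$--$1$ vector $\omega$, let $\omega\setminus i$ be the vector obtained by deleting its $i$th entry. Let $g_1,\dots,g_r$ be measurable functions with $|g_i|\le1$. For $0\le t\le r$, put
\[
 J_t=\int\prod_{\omega\in\{0,1\}^t}\Bigl(
 f_U(\xi_{1,\omega\setminus1},\dots,\xi_{t,\omega\setminus t},\xi_{t+1,\omega},\dots,\xi_{r,\omega})
 \prod_{i>t}g_i(\xi_{i,\omega})\Bigr)\,d\xi .
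\]
For $t<r$, integrate first over all variables other than the $\xi_{t+1,\omega}$. Applying Cauchy--Schwarz in the variables $\xi_{t+1,\omega}$ removes the factors $g_{t+1}$ and gives $J_t^2\le J_{t+1}$.

The integral $J_r$ does not involve the $g_i$, and any two of its factors share at most one variable. Expanding it therefore gives a fixed linear combination of densities of simple graphs in $U$. This combination vanishes for $W$. If it vanishes for $U$, then $J_0=\int f_U\cdot(g_1\otimes\dots\otimes g_r)=0$ for all $g_1,\dots,g_r$, so $f_U=0$ almost everywhere.
\end{proof}

Next we transfer the relations of Lemma~\ref{lem:tests} to the nodes of a large sample from a competing graphon. The first step is the standard encoding of a rooted identity by the integral of a square; see \cite{LS11}.

\begin{lem}\label{lem:nodes}
Let $K\ge2$, let $U$ be a graphon with $U\equiv_{n+1+2K}W$, and let $G_N=\G(N,U)$. Almost surely, no $G_N$ has a prime induced subgraph with more than $n$ vertices, and
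\[
 \max_{M}\ \dist\bigl(\cc_k(G_N;M),L_k\bigr)\longrightarrow0,\qquad 2\le k\le K,
\]
where $M$ runs over the nodes of the modular decomposition of $G_N$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tests}, samples from $W$ with $n+1$ or $n+2$ vertices are almost surely not prime. The same then holds for $U$, and Theorem~\ref{thm:ST} gives the first assertion.

Fix $2\le k\le K$. We first prove that, almost surely,
\begin{equation}\label{eq:test-limit}
 \max_{A}\ \dist\bigl(\cc_k(G_N;A),L_k\bigr)\longrightarrow0,
\end{equation}
where $A$ runs over the test sets of $G_N$. The tuple $z$ defining a test set has length $r\le\max(n,3)\le n+1$. Fix the graph $H$ on $[r]$ that $z$ induces, and fix the kind of test set; there are finitely many choices. A vertex outside $z$ belongs to this test set exactly when its vector of adjacencies to $z$ lies in a fixed set $T\subseteq\{0,1\}^r$. Fix also a linear functional $\ell$ that vanishes on $L_k$. We regard $\ell$ as a function on the graphs on $[k]$ that is zero on disconnected graphs.

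For a $k$-tuple $u$ of distinct vertices outside $z$, let $\psi(z,u)$ be the value of $\ell$ on the graph induced by $u$ if all vertices of $u$ have adjacency vectors in $T$. Let $\psi(z,u)=0$ otherwise. In a sample from $U$, condition on the points $x\in\Omega^r$ assigned to $z$. Let $\varphi_U(x)$ be the conditional expectation of $\psi(z,u)$, and let $h_U(x)$ be the conditional probability that $z$ induces $H$. For disjoint tuples $z,u,u'$, conditional independence gives
\[
 \int h_U(x)\varphi_U(x)^2\,dx
 =\mathbb E\bigl[\mathbf 1_{\{z\text{ induces }H\}}\,\psi(z,u)\,\psi(z,u')\bigr].
\]
The right side depends only on $\pp_{r+2k}(U)$, so it is the same for $U$ and $W$. For $W$ the left side is zero by Lemma~\ref{lem:tests}. Hence $\varphi_U=0$ almost everywhere on $\{h_U>0\}$. Almost surely, then, $\varphi_U(x)=0$ for every tuple $z$ that induces $H$ in some $G_N$.

For a fixed tuple $z$ in $[N]$, condition on its points $x$. The sum $N^{-k}\sum_u\psi(z,u)$ has mean $\varphi_U(x)+O(1/N)$. Changing the edges at one vertex outside $z$ changes it by $O(1/N)$. By Azuma's inequality for the vertex-exposure martingale, it deviates from its mean by more than $N^{-1/4}$ with probability at most $2e^{-c\sqrt N}$, where $c>0$ does not depend on $N$, $z$ or $x$. A union bound over $z$ and the Borel--Cantelli lemma show that, almost surely, $\ell(\cc_k(G_N;A))\to0$ uniformly over the test sets of the fixed kind. Letting $\ell$ run through a basis of the annihilator of $L_k$ proves \eqref{eq:test-limit}.

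Now let $M$ be a node. If $|M|=1$, then $\cc_k(G_N;M)=0$. Suppose that $|M|\ge2$ and $G_N[M]$ is connected. If $M$ is the root, it is a test set. If $M$ or its parent is prime, choose one vertex from each child of that prime node. Lemma~\ref{lem:clones} shows that $M$ differs from a test set in at most $n$ vertices, which changes $\cc_k$ by $O(1/N)$.

Otherwise $M$ is a series node whose parent $P$ is not prime. A child of a series node is not a series node, so $P$ is parallel. Choose $v,v'$ in different children of $M$, and choose $y\in P\setminus M$. Then $M\subseteq A_0(y)$. A vertex of $A_0(y)\setminus M$ has no neighbour in $M$: either it lies in another component of $G_N[P]$, or it lies outside the module $P$ and is not adjacent to $y\in P$. Every vertex of $M$ is adjacent to $v$ or $v'$. Consequently $A_0(y)\setminus M=A_0(y,v,v')$, and \eqref{eq:additive} gives
\[
 \cc_k(G_N;M)=\cc_k\bigl(G_N;A_0(y)\bigr)-\cc_k\bigl(G_N;A_0(y,v,v')\bigr).
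\]
By \eqref{eq:test-limit}, there are therefore numbers $\delta_N\to0$ such that $\dist(\cc_k(G_N;M),L_k)\le\delta_N$ for every node $M$ that induces a connected graph.

Finally, let $M$ be a parallel node, and apply \eqref{eq:additive} to its children $M_i$, which are connected. Fix $\theta\in(0,1)$. The children with at most $\theta N$ vertices contribute a vector of norm at most $\sum_i\theta^{k-1}|M_i|/N\le\theta$. There are at most $1/\theta$ other children. Thus $\dist(\cc_k(G_N;M),L_k)\le\theta+\delta_N/\theta$. Since $\theta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii), and (ii) implies (i) by Lemma~\ref{lem:zero-one}.

\medskip\noindent
\emph{(ii) implies (iii).}
We perturb power sums, as was done for unions of cliques in \cite{GGKK}. Suppose that the system is not tame. After taking complements if necessary, some type $b$ with $W_b\ne0$ lies on a directed cycle of $\Gamma_0$. By Lemma~\ref{lem:components}, $W_b$ is a direct sum in which some $D\in\D$ occurs with distinct positive coefficients $s_1,s_2,\dots$.

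Let $k\ge2$ be so large that $\cc_{k+1}(D)\ne0$; see \eqref{eq:connected}. The map
\[
 (t_1,\dots,t_{k+1})\longmapsto\Bigl(\sum_it_i,\ \sum_it_i^2,\ \dots,\ \sum_it_i^{k+1}\Bigr)
\]
has a nonzero Jacobian determinant at $(s_1,\dots,s_{k+1})$, by Vandermonde's formula. Hence there are positive numbers $s_1',\dots,s_{k+1}'$ with the same first $k$ power sums as $s_1,\dots,s_{k+1}$ and a different $(k+1)$st power sum. Using them as coefficients gives a graphon $W_b'$. By \eqref{eq:sum}, we have $W_b'\equiv_kW_b$ and $W_b'\not\equiv_{k+1}W_b$.

Replace the copy of $W_b$ on one cell of type $b$ by $W_b'$, and call the result $W'$. Applying Lemma~\ref{lem:substitution} successively to the ancestors of this cell gives $W'\equiv_kW$ and $W'\not\equiv_{k+1}W$. Since $k$ can be arbitrarily large, $W$ is not finitely forcible in $\W_0$.

\medskip\noindent
\emph{(iii) implies (ii).}
Suppose that the system is tame, and take $j_0,\eta_0$ from Lemma~\ref{lem:gap}. Choose $j\ge\max(j_0,2)$ such that $\pp_j$ is injective on $\Y$ and Lemma~\ref{lem:one-step} holds. Choose $0<\eta\le\eta_0$ such that
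\begin{equation}\label{eq:separation}
 \|\pp_j(Y)-\pp_j(Y')\|>2j\eta\qquad\text{for all distinct }Y,Y'\in\Y.
\end{equation}
Take $K\ge j$ from Proposition~\ref{prop:finite}(b). Let $U$ be a graphon with
\[
 U\equiv_{n+1+2K}W.
\]
We prove that $U\cong W$.

Apply Lemma~\ref{lem:nodes} to $U$, and also to $1-U$ with the complementary system. We obtain a fixed sequence of graphs $G_N$ on $[N]$ that converges to $U$, such that the conclusions of the lemma hold for $G_N$ and, with $\overline L_k$ in place of $L_k$, for the complements of the $G_N$.

Let $\Sc$ be the class of graphons that are limits of $G_N[M_N]$ along a subsequence, where $M_N$ is a node of $G_N$ and $|M_N|/N$ tends to a positive number. Then $U\in\Sc$. If $X$ is such a limit and $|M_N|/N\to c$, then $\cc_k(G_N;M_N)\to c^k\cc_k(X)$, and similarly for the complements. So $X$ is $k$-admissible for $2\le k\le K$. By Proposition~\ref{prop:finite}(b), there is a unique shape $X^*$ with
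\[
 X\equiv_jX^*.
\]
In particular $U^*=W$. It suffices to show that $X\cong X^*$ for every $X\in\Sc$. If $X^*$ is $0$ or $1$, this follows from the edge density.

\smallskip
\emph{Claim.} If $X\in\Sc$ and $X^*\ne0,1$, then $X$ is weakly isomorphic to a basic substitution of graphons $X_i\in\Sc$ with coefficients $s_i\le1-\eta$.
\smallskip

To prove the claim, let the nodes $M_N$ give the limit $X$. Let $M_N'\subseteq M_N$ be a minimal node with $|M_N'|\ge(1-\eta)|M_N|$. After passing to a subsequence, $|M_N'|/|M_N|\to1-\varepsilon$ with $0\le\varepsilon\le\eta$, and $G_N[M_N']$ converges to some $X'\in\Sc$. A random $j$-tuple in $M_N$ lies in $M_N'$ with probability at least $1-j\varepsilon-o(1)$. Hence $\|\pp_j(X)-\pp_j(X')\|\le2j\eta$, and \eqref{eq:separation} gives $(X')^*=X^*$. Lemma~\ref{lem:gap}, applied to the graphs $G_N[M_N]$, shows that $\varepsilon=0$. Thus $G_N[M_N']$ also converges to $X$.

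List the children of $M_N'$ in nonincreasing order of size, and extend the list by empty sets. Pass to a diagonal subsequence along which the following hold. The kind of the node $M_N'$ is constant. The relative size of the $i$th child tends to some $s_i$. If $s_i>0$, the graph induced by that child converges to some $X_i\in\Sc$. By the minimality of $M_N'$, every $s_i$ is at most $1-\eta$. We discard the indices with $s_i=0$.

If $M_N'$ is prime, it has at most $n$ children. We may assume that the adjacencies between them do not depend on $N$. Then $X\cong Q(s;(X_i))$ for a graph $Q$ with at most $n$ vertices. If $M_N'$ is parallel, the children after the first $t$ have relative size at most $1/t$. Together they contribute at most $1/t$, in norm, to the sum \eqref{eq:additive} for the graph $G_N[M_N']$. Letting $N\to\infty$ and then $t\to\infty$ gives
\[
 \cc_k(X)=\sum_is_i^k\,\cc_k(X_i)\qquad\text{for all }k\ge2.
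\]
By \eqref{eq:sum}, $X\cong\bigoplus_is_iX_i$. If $M_N'$ is a series node, the same argument in the complement shows that $X$ is weakly isomorphic to the join of the $X_i$. This proves the claim.

For $X$ as in the claim, let $Z$ be the same substitution with each $X_i$ replaced by $X_i^*$. Lemma~\ref{lem:substitution} gives $Z\equiv_jX\equiv_jX^*$. Hence, by Lemma~\ref{lem:one-step},
\begin{equation}\label{eq:Z}
 Z\cong X^*.
\end{equation}

We now show by induction on $k\ge j$ that $X\equiv_kX^*$ for all $X\in\Sc$. The case $k=j$ holds by definition. Let $k>j$, assume the statement for $k-1$, and put
\[
 \Delta=\sup_{X\in\Sc}\|\pp_k(X)-\pp_k(X^*)\|\le2.
\]
For $X\in\Sc$ with $X^*\ne0,1$, equation \eqref{eq:Z} and Lemma~\ref{lem:substitution} give
\[
 \|\pp_k(X)-\pp_k(X^*)\|
 =\Bigl\|\sum_is_i^k\bigl(\pp_k(X_i)-\pp_k(X_i^*)\bigr)\Bigr\|
 \le(1-\eta)^{k-1}\Delta.
\]
For the other members of $\Sc$ the left side is zero. Thus $\Delta\le(1-\eta)^{k-1}\Delta$, so $\Delta=0$. This completes the induction, and in particular $U\cong U^*=W$.
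\end{proof}

\end{document}
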